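\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{criterion}[theorem]{Criterion}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{C})}
\newcommand{\so}{\mathfrak{so}}

\title{Hyperbolic 3-manifold groups can act properly on $\R^{10}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An affine action of a closed hyperbolic $3$-manifold group is called geometric if the composition factors of its linear part come from representations of $\SL$. We prove that the least dimension of a proper geometric action of such a group is $10$. We also construct a proper affine action of a closed hyperbolic $4$-manifold group on $\R^{20}$.
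\end{abstract}

\maketitle

\section{Introduction}

An action of a discrete group $\Gamma$ on $\R^d$ is \emph{proper} if every compact set meets its image under only finitely many elements of $\Gamma$. If the action is proper and affine, and $\Gamma$ is torsion-free, then the quotient is a complete affine manifold with fundamental group $\Gamma$.

Milnor \cite{milnor} asked whether such a group must be virtually polycyclic. Margulis \cite{margulis} showed that it need not be, by making nonabelian free groups act properly on $\R^3$. Word hyperbolic examples of higher cohomological dimension were found much later, by Danciger, Gu\'eritaud and Kassel \cite{dgk-cox}.

\begin{proposition}[\cite{dgk-cox}] \label{prop:dgk}
A right-angled Coxeter group with $r$ generators has a proper affine action on $\R^{r(r-1)/2}$.
\end{proposition}

Using Agol's theorem \cite{agol}, they deduce that every closed hyperbolic $3$-manifold group acts properly on some affine space.

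\subsection{Small dimensions}
The dimensions obtained in this way are large compared to the cohomological dimension of the group. The Auslander conjecture predicts that the two are never equal unless the group is virtually polycyclic, and one would like to know how close they can be.

\begin{question} \label{q:main}
How small can $d$ be, if the fundamental group of a closed hyperbolic $n$-manifold acts properly and affinely on $\R^d$?
\end{question}

In \cite{dgk-cox}, the dimension is lowered by coloring the facets of a right-angled polytope. This gives $d=6$ for $n=2$ (see also \cite{bcs}) and $d=36$ for $n=4$. For $n=3$, the same construction applied to a four-colored polyhedron gives an action on $\so(6,1)$, so $d=21$. We know of no smaller values for $n=3,4$ in the literature.

\subsection{Geometric actions}
The fundamental group of a closed orientable hyperbolic $3$-manifold lifts to a torsion-free cocompact lattice $\Gamma\subset\SL$. We call an affine action of $\Gamma$ \emph{geometric} if every composition factor of its linear part is the restriction of a continuous real representation of $\SL$. The linear part need not be completely reducible, and the translation part is arbitrary. Our main result answers Question \ref{q:main} for these actions.

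\begin{theorem} \label{thm:main}
\begin{enumerate}[(1)]
\item There exist closed hyperbolic $3$-manifolds, in infinitely many commensurability classes, whose fundamental groups have a proper geometric affine action on $\R^{10}$.
\item No torsion-free cocompact lattice of $\SL$ has a proper geometric affine action on $\R^d$ with $d\leq 9$.
\end{enumerate}
\end{theorem}

The construction also applies one dimension higher.

\begin{theorem} \label{thm:four}
There exists a closed hyperbolic $4$-manifold whose fundamental group has a proper affine action on $\R^{20}$.
\end{theorem}

We do not know whether a non-geometric action can achieve $d<10$ when $n=3$, nor whether $20$ is optimal when $n=4$.

The principle that a uniformly lengthening deformation yields a proper affine action is due to Goldman, Labourie and Margulis \cite{glm}; see also \cite{dgk-lorentz}. As in \cite{dgk-cox}, we lengthen a reflection group by moving disjoint walls apart while keeping the dihedral angles, which requires extra dimensions. Two things allow us to use fewer of them.
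\begin{itemize}
\item We deform only to second order, at the lattice itself. The number of extra dimensions is then the rank of an explicit quadratic form.
\item We prove lengthening by a sine formula which does not need right angles. This makes hyperbolic cubes available, and on a Lambert cube the rank can be brought down to $1$.
\end{itemize}

\subsection{Plan}
Section \ref{sec:background} recalls facts about Coxeter polytopes, defines the affine actions, and states a properness criterion, which is proved in Section \ref{sec:crit}. Section \ref{sec:cubes} proves Theorems \ref{thm:main}.(1) and \ref{thm:four}. Section \ref{sec:lower}, which can be read independently, proves Theorem \ref{thm:main}.(2).

\section{Background} \label{sec:background}

\subsection{Coxeter polytopes}
We view $\HH^n$ as a sheet of the hyperboloid $\langle v,v\rangle=-1$ in Minkowski space $\R^{n,1}$. A \emph{Coxeter polytope} is a polytope $P\subset\HH^n$ whose dihedral angles are submultiples of $\pi$. The reflections in its facets generate a discrete group $W$ with fundamental domain $P$. A presentation of $W$ is given by the relations $s^2=1$, together with $(ss')^m=1$ whenever the facets $s,s'$ meet at angle $\pi/m$.

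\begin{fact}[{Vinberg \cite[\S\S 2--4]{vinberg}}] \label{fact:vinberg}
Let $(e_s)_{s\in S}$ be finitely many unit spacelike vectors spanning $\R^{n,1}$. Suppose that their Gram matrix is indecomposable, and that each off-diagonal entry is either less than $-1$ or equal to $-\cos(\pi/m)$ for an integer $m\geq 2$. Call $J\subset S$ \emph{elliptic} if its Gram submatrix is positive definite. Then:
\begin{enumerate}[(1)]
\item up to a global sign, the $e_s$ are the outward normals to the facets of a Coxeter polytope $P$;
\item the facets in $J$ have a common point in $\HH^n$ if and only if $J$ is elliptic;
\item $P$ is compact if elliptic sets of size $n$ exist, and each elliptic set of size $n-1$ lies in exactly two of them.
\end{enumerate}
\end{fact}

We say that $P$ is \emph{flag} if every set of pairwise intersecting facets has a common point. For example, a combinatorial cube is flag.

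\subsection{Second-order deformations} \label{sec:second}
Let $P\subset \HH^n$ be a compact Coxeter polytope with outward unit normals $(e_s)_{s\in S}$. Define
$$\varpi:\R^S\rightarrow\R^{n,1},\qquad \varpi(x)=\sum_s x_se_s,\qquad K:=\ker \varpi .$$
A \emph{system of weights} is a symmetric matrix $\delta=(\delta_{ss'})$ with $\delta_{ss'}>0$ if the facets $s,s'$ are disjoint, and $\delta_{ss'}=0$ otherwise (in particular when $s=s'$). We see $\delta$ as a bilinear form on $\R^S$, and let $k$ be the rank of its restriction to $K$.

There exist a $k$-dimensional space $E$, with a nondegenerate symmetric form, and a linear map $\varpi':\R^S\to E$ such that $\langle \varpi'x,\varpi'y\rangle=-\delta(x,y)$ for $x,y\in K$. Indeed, take for $E$ the quotient of $(K,-\delta)$ by its radical, and extend the projection linearly. The symmetric form $\delta+\langle\varpi'\cdot,\varpi'\cdot\rangle$ vanishes on $K\times K$. Since the linear forms $\langle v,\varpi\,\cdot\rangle$ are all those vanishing on $K$, we can write
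$$\delta(x,y)+\langle\varpi'x,\varpi'y\rangle=-\langle \varpi x,\varpi''y\rangle-\langle\varpi''x,\varpi y\rangle$$
for some linear map $\varpi'':\R^S\to\R^{n,1}$.

From now on $t$ is a formal variable with $t^3=0$. We extend the scalars of the orthogonal sum $\R^{n,1}\oplus E$ to $\R[t]/(t^3)$. The map $\varpi_t:=\varpi+t\varpi'+t^2\varpi''$ satisfies
\begin{equation} \label{eq:gram}
\langle \varpi_t x,\varpi_t y\rangle=\langle\varpi x,\varpi y\rangle-t^2\delta(x,y).
\end{equation}
Let $e_s(t)$ be the image under $\varpi_t$ of the $s$-th basis vector, and set
$$\rho_t(s)v:=v-2\langle v,e_s(t)\rangle\, e_s(t).$$
If two facets $s,s'$ meet, then by \eqref{eq:gram} the Gram matrix of $e_s(t),e_{s'}(t)$ is constant and invertible. Their span is thus an orthogonal direct summand. The two reflections act on it by constant matrices, and they act trivially on its complement. So the relations of $W$ hold, and $\rho_t$ is an orthogonal representation of $W$. Its constant term $\rho_0$ is the inclusion $W\subset \mathrm{O}(n,1)$, with trivial action on $E$.

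\subsection{The affine action} \label{sec:action}
Let $\sigma$ be the involution equal to $1$ on $\R^{n,1}$ and to $-1$ on $E$. The $(+1)$-eigenspace of $\mathrm{Ad}(\sigma)$ in $\so(\R^{n,1}\oplus E)$ is $\so(n,1)\oplus\so(E)$. The $(-1)$-eigenspace is $\mathfrak m\simeq\R^{n,1}\otimes E$. Consider the two-step nilpotent group
$$\mathcal N:=\{\exp(tX+t^2Y)~|~X\in\mathfrak m,\ Y\in\so(n,1)\oplus\so(E)\}$$
and its central subgroup $\mathcal Z:=\exp(t^2\so(E))$, which commutes with $\mathrm O(n,1)$. Since $e_s(-t)=\sigma e_s(t)$, we have $\rho_{-t}(w)=\sigma\rho_t(w)\sigma$. Hence $\rho_t(w)\rho_0(w)^{-1}\in\mathcal N$ for all $w\in W$, and $W$ acts on $\mathcal N/\mathcal Z$ by
\begin{equation} \label{eq:action}
w\cdot[u]:=[\rho_t(w)\,u\,\rho_0(w)^{-1}].
\end{equation}

Exponential coordinates identify $\mathcal N/\mathcal Z$ with $\mathfrak m\oplus\so(n,1)$. In these coordinates conjugation by $\rho_0(w)$ is linear, and left multiplication by $(X_0,Y_0)$ is
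$$(X,Y)\longmapsto \big(X+X_0,\ Y+Y_0+\tfrac12\,\mathrm{pr}[X_0,X]\big),$$
where $\mathrm{pr}$ is the projection to $\so(n,1)$. So the action \eqref{eq:action} is affine. Its linear part is an extension of $k$ copies of $\R^{n,1}$ by $\so(n,1)$.

\begin{criterion} \label{crit:proper}
Let $P\subset\HH^n$ be a compact flag Coxeter polytope, and $\delta$ a system of weights whose restriction to $K$ has rank $k$. Then \eqref{eq:action} is a proper affine action of $W$ in dimension
$$\frac{n(n+1)}{2}+k(n+1).$$
\end{criterion}

\section{Proof of Criterion \ref{crit:proper}} \label{sec:crit}

\subsection{A sine formula}
Choose interior points $o,o'$ of $P$ such that no segment $[o,wo']$ meets a codimension-$2$ face of the tiling by the $W$-translates of $P$. For fixed $o$, this excludes a set of points $o'$ of measure zero.

Since $P$ is compact, the cone $\{v~|~\langle v,e_s\rangle\leq 0\text{ for all }s\}$ is the cone over $P$, and $\langle o,\cdot\rangle$ is nonpositive on it. By Farkas' lemma, $o=\varpi(x)$ for some $x\in\R^S$ with nonnegative entries. Likewise $o'=\varpi(x')$ with $x'\geq 0$. For $w\in W$, set
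$$F_w(t):=\langle \varpi_tx,\ \rho_t(w)\,\varpi_tx'\rangle,\qquad L:=d_{\HH^n}(o,wo').$$
Suppose the segment $[o,wo']$ crosses facets of types $s_1,\dots,s_\ell\in S$, at distances $r_1<\dots<r_\ell$ from $o$, making angles $\theta_1,\dots,\theta_\ell\in(0,\frac\pi2]$ with them. It visits the tiles $w_iP$, where $w_i=s_1\cdots s_i$, and $w_\ell=w$. The $i$-th wall crossed has unit normal $\nu_i:=w_{i-1}e_{s_i}$, pointing forward.

\begin{lemma} \label{lem:sine}
We have $F_w(t)=-\cosh L-t^2\Delta(w)$, where
\begin{equation} \label{eq:sine}
\Delta(w)\ \geq\ 4\sum_{1\leq i<j\leq\ell}\delta_{s_is_j}\,\sin\theta_i\,\sin\theta_j\,\sinh (r_i)\,\sinh(L-r_j).
\end{equation}
\end{lemma}

\begin{proof}
Let $v_0=\varpi_tx$, $v_{\ell+1}=\varpi_tx'$, and $v_i=e_{s_i}(t)$ for $1\leq i\leq \ell$. By \eqref{eq:gram}, the products $g_{ij}:=\langle v_i,v_j\rangle$ have the form $g_{ij}(0)-t^2d_{ij}$ with $d_{ij}\geq0$. Moreover $d_{ij}=\delta_{s_is_j}$ when $1\leq i,j\leq\ell$. Expanding the product of reflections gives
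$$F_w=\sum_{p\geq 0}\ \sum_{0<i_1<\dots<i_p<\ell+1}(-2)^p\,g_{0i_1}\,g_{i_1i_2}\cdots g_{i_p,\ell+1}.$$
For $i<j$, the partial derivative of this polynomial with respect to $g_{ij}$, evaluated at $t=0$, is a product $\lambda_i\mu_j$. Here $\lambda_0=\mu_{\ell+1}=1$, and for $1\leq i,j\leq \ell$,
\begin{align*}
\lambda_i&=-2\langle o,\,s_1\cdots s_{i-1}e_{s_i}\rangle=-2\langle o,\nu_i\rangle=2\sin\theta_i\,\sinh r_i,\\
\mu_j&=-2\langle e_{s_j},\,s_{j+1}\cdots s_\ell\, o'\rangle=2\langle\nu_j,wo'\rangle=2\sin\theta_j\,\sinh(L-r_j).
\end{align*}
Thus $\Delta(w)=\sum_{0\leq i<j\leq\ell+1}\lambda_i\mu_jd_{ij}$ is a sum of nonnegative terms. Discard those with $i=0$ or $j=\ell+1$.
\end{proof}

\subsection{Uniform lengthening}
The next lemma is the only place where we use that $P$ is flag.

\begin{lemma} \label{lem:window}
There exist $R,\varepsilon>0$, depending only on $P$, such that every interval $I\subset[0,L]$ of length $R$ contains two values $r_i<r_j$ with $\delta_{s_is_j}>0$ and $\sin\theta_i,\sin\theta_j\geq\varepsilon$.
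\end{lemma}

\begin{proof}
Let $D$ be the diameter of $P$, and $R:=4\sinh D+1$. Let $M$ bound the number of facets of the tiling that meet any segment of length $R$, and put $\varepsilon:=1/M$.

Let $J:=\{s_i~|~r_i\in I,\ \sin\theta_i\geq\varepsilon\}$. If the conclusion fails, then the facets in $J$ intersect pairwise, so some point $p\in P$ lies on all of them. Parameterize $[o,wo']$ by arclength as $c(r)$, and set
$$h(r):=-\langle c(r),w_ip\rangle\quad\text{ when } c(r)\in w_iP.$$
Away from the $r_i$ we have $h''=h\geq1$ and $|h'|\leq\sinh D$. Since
$$w_ip-w_{i-1}p=-2\langle p,e_{s_i}\rangle\,\nu_i,$$
the function $h$ is continuous, and $h'$ jumps at $r_i$ by $2\langle p,e_{s_i}\rangle\sin\theta_i$. For $r_i\in I$, this jump vanishes if $s_i\in J$, and otherwise has absolute value at most $2\varepsilon\sinh D$. Therefore
$$R\ \leq\int_Ih''\ \leq\ 2\sinh D+2M\varepsilon\sinh D\ =\ R-1,$$
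a contradiction.
\end{proof}

If $r_i<r_j$ lie in $[1,L-1]$ and $r_j-r_i\leq R$, then $\sinh(r_i)\sinh(L-r_j)\geq\frac1{16}e^{L-R}$. Apply Lemma \ref{lem:window} to $\lfloor (L-2)/R\rfloor$ disjoint open subintervals of $[1,L-1]$ and use \eqref{eq:sine}. We obtain constants $C_1,C_2>0$ such that, for all $w\in W$,
\begin{equation} \label{eq:growth}
\Delta(w)\ \geq\ (C_1L-C_2)\cosh L.
\end{equation}

\subsection{Properness}
Fix a compact set $\mathcal K\subset\mathcal N$, and suppose $w\cdot[u']=[u]$ with $u,u'\in\mathcal K$. By \eqref{eq:action},
$$\rho_t(w)=u\,\rho_0(w)\,z\,u'^{-1}\quad\text{ for some } z\in\mathcal Z.$$
The $E$-component of $u'^{-1}\varpi_tx'$ is divisible by $t$, so $z$ fixes this vector. Hence
$$F_w(t)=\langle u^{-1}\varpi_tx,\ \rho_0(w)\,u'^{-1}\varpi_tx'\rangle.$$
The coefficients of $u^{-1}\varpi_tx$ and $u'^{-1}\varpi_tx'$ are bounded in terms of $\mathcal K$, and $\Vert\rho_0(w)\Vert=O(\cosh L)$. So $\Delta(w)\leq C_3\cosh L$, with $C_3$ independent of $w$. By \eqref{eq:growth}, $L$ is bounded, which leaves finitely many possibilities for $w$. Every compact subset of $\mathcal N/\mathcal Z$ lies in the image of some $\mathcal K$, so Criterion \ref{crit:proper} is proved.

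\section{Proof of Theorems \ref{thm:main}.(1) and \ref{thm:four}} \label{sec:cubes}

\subsection{Lambert cubes} \label{sec:lambert}
Fix an integer $m\geq3$, and set
$$\kappa:=\cos\frac\pi m,\qquad \varphi:=\arcsin\Big(\frac{\sqrt3}2\kappa\Big)\in\Big(0,\frac\pi3\Big),\qquad c:=\cos\varphi+\frac\kappa2.$$
Then $c=\frac2{\sqrt3}\cos(\varphi-\frac\pi6)>1$, and $c+\kappa\omega=e^{\mathrm i\varphi}$ where $\omega=e^{2\pi \mathrm i/3}$.

Consider six vectors $a_j,b_j$, indexed by $j\in\mathbb Z/3$, with the following Gram matrix. All are unit vectors, we have
$$\langle a_j,b_j\rangle=-c,\qquad\langle a_j,b_{j+1}\rangle=-\kappa,$$
and all other pairs are orthogonal. The eigenvalues of this matrix are $1\pm|c+\kappa\omega^j|$, that is, $1\pm(c+\kappa),2,2,0,0$. So such vectors exist and span $\R^{3,1}$.

A triple containing one vector from each pair $\{a_j,b_j\}$ includes at most one non-orthogonal pair, so it is elliptic. A set containing some pair $\{a_j,b_j\}$ is not elliptic. By Fact \ref{fact:vinberg}, we obtain a compact Coxeter cube $P_m\subset\HH^3$ in which $a_j$ is opposite to $b_j$. It is a Lambert cube: three of its dihedral angles equal $\pi/m$ and the other nine are right.

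The space $K$ of relations $\sum_j (x_ja_j+y_jb_j)=0$ is the kernel of the Gram matrix. It is the plane defined by $x_j=cy_j+\kappa y_{j+1}$ and $y_j=cx_j+\kappa x_{j-1}$. In polar coordinates $(r,\vartheta)$, its points are
\begin{equation} \label{eq:kernel}
x_j=r\cos\Big(\vartheta+\frac{2\pi j}3+\frac\varphi2\Big),\qquad y_j=r\cos\Big(\vartheta+\frac{2\pi j}3-\frac\varphi2\Big).
\end{equation}
A system of weights consists of three positive numbers $\delta_j$, one for each pair of opposite faces. The associated quadratic form on $K$ is
\begin{equation} \label{eq:form}
2\sum_j\delta_jx_jy_j=r^2\sum_j\delta_j\Big(\cos\varphi+\cos\Big(2\vartheta+\frac{4\pi j}3\Big)\Big).
\end{equation}

\subsection{A good choice of weights}
The symmetric choice $\delta_0=\delta_1=\delta_2=1$ gives $3r^2\cos\varphi$. This form has rank $2$, so it only yields an action on $\R^{14}$. We take instead
$$\delta_0=1+2\cos\varphi,\qquad\delta_1=\delta_2=1-\cos\varphi.$$
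These weights are positive, and \eqref{eq:form} becomes
$$3r^2\cos\varphi\,(1+\cos2\vartheta)=6\cos\varphi\,(r\cos\vartheta)^2,$$
which has rank $1$. By Criterion \ref{crit:proper}, the reflection group $W_m$ of $P_m$ acts properly in dimension $6+4=10$. The composition factors of the linear part are $\R^{3,1}$ and $\so(3,1)$.

By Selberg's lemma, $W_m$ has a torsion-free, orientation-preserving subgroup of finite index. This is a closed hyperbolic $3$-manifold group, and its action is proper and geometric. Finally, the invariant trace field is a number field depending only on the commensurability class \cite[Ch.~3]{mr}. Here it contains $2\cos\frac{2\pi}m$, the trace of the square of a rotation of angle $\frac{2\pi}m$. Its degree is therefore unbounded as $m\to\infty$, so infinitely many classes occur. This proves Theorem \ref{thm:main}.(1).

\subsection{A four-dimensional cube}
Take $m=3$, and write $\R^{4,1}=\R^{3,1}\oplus\R e$ with $e$ a unit spacelike vector. Put
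$$\alpha:=\frac{1}{2((c+\kappa)^2-1)}>0,\qquad p:=\alpha\sum_j\big(a_j+(c+\kappa)b_j\big).$$
Then $\langle p,a_j\rangle=-\frac12$, $\langle p,b_j\rangle=0$ and $\langle p,p\rangle=-\frac32\alpha$. The vectors
$$p_\pm:=p\pm\sqrt{1+\tfrac32\alpha}\ e$$
are unit vectors, and $\langle p_+,p_-\rangle=-1-3\alpha<-1$.

Choose one vector from $\{p_+,p_-\}$ and one from each pair $\{a_j,b_j\}$. The resulting Coxeter diagram has type $4A_1$, $A_3+A_1$, $A_4$ or $D_4$, according to whether $0$, $1$, $2$ or $3$ of the $a_j$ were chosen. All these are elliptic. By Fact \ref{fact:vinberg}, our eight vectors define a compact Coxeter cube in $\HH^4$.

Its space of relations $K'$ has dimension $3$. In any relation, $p_+$ and $p_-$ have the same coefficient $z$, and the plane $z=0$ is the space $K$ of Section \ref{sec:lambert}. A system of weights gives the form
$$2\sum_j\delta_jx_jy_j+2\delta_*z^2$$
on $K'$. If all $\delta_j$ equal $1$, this form is positive definite on $K$, hence on $K'$ once $\delta_*$ is large. If instead $\delta_1,\delta_2$ are small compared to $\delta_0$, then \eqref{eq:form} is negative at $\vartheta=\frac\pi2$. On the segment joining these two systems of weights, there is therefore one whose form on $K'$ is degenerate. It has rank $k\leq2$.

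Criterion \ref{crit:proper} gives a proper action in dimension $10+5k\leq20$. Adding a trivial factor if necessary and passing to a torsion-free subgroup of finite index proves Theorem \ref{thm:four}.

\section{Proof of Theorem \ref{thm:main}.(2)} \label{sec:lower}

In this section $\Gamma\subset\SL$ is a torsion-free cocompact lattice. We assume, for a contradiction, that it has a proper geometric action on an affine space $\A$ of dimension at most $9$. Let $U$ be the underlying vector space.

We will construct long words whose translations in the neutral directions cancel. This strategy goes back to Margulis \cite{margulis} and to Abels, Margulis and Soifer \cite{ams}; for the role of the Weyl group, see Smilga \cite{smilga}. The additional difficulty here is that the linear part may have Jordan blocks in the neutral directions.

\subsection{Composition factors}
The irreducible complex representations of the real Lie group $\SL$ are the $S_{p,q}=\mathrm{Sym}^p\C^2\otimes\overline{\mathrm{Sym}^q\C^2}$. So its irreducible real representations of dimension at most $9$ are
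$$\R,\qquad V:=\R^{3,1},\qquad\mathfrak g:=\so(3,1),\qquad Q:=\mathrm{Sym}^2_0V,\qquad\C^2,\qquad\mathrm{Sym}^3\C^2,$$
of dimensions $1,4,6,9,4,8$. The subscript $0$ denotes the traceless part.

\begin{fact}[{\cite{raghunathan}; see also \cite[Ch.~VII]{bw}}] \label{fact:vanish}
If $p\neq q$, then $H^1(\Gamma,S_{p,q})=0$. In particular $H^1(\Gamma,\mathfrak g)=0$.
\end{fact}

View $\A$ as the level set $\{f=1\}$ of an invariant linear form on a $\Gamma$-module $\widehat U$, with $U=\ker f$. Suppose the composition factors of $\widehat U$ fall into two classes with no nontrivial extensions between them. Then $\widehat U$ splits accordingly. The summand containing the trivial factors meets $\A$ in a nonempty invariant affine subspace, on which the action is still proper, and we may replace $\A$ by this subspace.

This removes the factors $\C^2$ and $\mathrm{Sym}^3\C^2$: their tensor products with the other four involve only modules $S_{p,q}$ with $p+q$ odd, so Fact \ref{fact:vanish} applies. If $\mathfrak g$ occurs, then all other factors are trivial by a dimension count, and it can be removed too. Only $\R$, $V$ and $Q$ remain.

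\begin{lemma} \label{lem:cases}
After modifying $\A$, there is an infinite normal subgroup $\Lambda\subset\Gamma$ acting properly on $\A$, with linear part of one of the following types. Factors are listed from quotient to submodule.
\begin{enumerate}[(a)]
\item $U=Q$, or $U$ has a subspace $U_1$, fixed pointwise by $\Lambda$, with $U/U_1=V$.
\item The factors of $U$ are $V,\R,V$.
\item The factors of $U$ are $V,V,\R$, and $U/\R$ is the restriction of a $\Gamma$-module with factors $V,V$.
\end{enumerate}
\end{lemma}

\begin{proof}
A unipotent action of $\Gamma$ has infinite kernel, so some factor is nontrivial. If $Q$ occurs then $U=Q$. Suppose $V$ occurs once, as $U_2/U_1$. The actions on $U_1$ and on $\A/U_2$ are unipotent. Their common kernel $\Lambda$ preserves each fiber of $\A\to\A/U_2$, and restricting to a fiber gives (a).

If $V$ occurs twice, there is at most one trivial factor. If the factors are $\R,V,V$, the commutator subgroup preserves an affine hyperplane with factors $V,V$. If the factors are $V,V$, we take the product with a line carrying the trivial action, and obtain (c). The remaining orders are (b) and (c).
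\end{proof}

By the Borel density theorem, $\Lambda$ is Zariski dense in the real algebraic group $\SL$. It contains an element $\gamma$, with eigenvalues $\mu^{\pm1}$, such that $\lambda:=\mu/\overline\mu$ is not a root of unity. Indeed, all the numbers $\mu/\overline\mu$ have degree at most $4$ over one finitely generated field. If they were all roots of unity, their orders would divide some integer $M$. Then $\mathrm{tr}(\gamma^M)$ would be real throughout $\Lambda$, contradicting density.

Fix such an element $\gamma$, and let $\xi_+,\xi_-\in\mathbb P^1(\C)$ be its attracting and repelling fixed points. Fix also $g\in\Lambda$ with $g\xi_+\neq\xi_+$ and $g\xi_-\neq\xi_-$.

\subsection{Neutral directions}
Write $U=U^+\oplus U^0\oplus U^-$, where the eigenvalues of $\gamma$ on the three summands have modulus $>1$, $=1$ and $<1$. There is a unique $\gamma$-invariant affine subspace $\A^0$ parallel to $U^0$. We write points of $\A$ as $x=(x^+,x^0,x^-)\in U^+\times\A^0\times U^-$, and denote by $\gamma_0$ the restriction of $\gamma$ to $\A^0$. Each composition factor $F$ splits similarly as $F^+\oplus F^0\oplus F^-$.

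\begin{lemma} \label{lem:turn}
Let $h\in\{g,g^{-1}\}$ and $\epsilon\in\{+,-\}$. The block $U^\epsilon\to U^{-\epsilon}$ of the linear part of $h$ is invertible. Hence the conditions $x^{-\epsilon}=(hx)^{-\epsilon}=0$ determine $x$ from $x^0$, and define an affine map
$$\Phi_h^\epsilon:\A^0\to\A^0,\qquad x^0\mapsto(hx)^0,$$
with inverse $\Phi^\epsilon_{h^{-1}}$. Its linear part preserves the filtration of $U^0$ induced by a composition series. It acts on all the graded pieces $F^0$ as one element $s\in\SL$ which exchanges $\xi_+$ and $\xi_-$.
\end{lemma}

\begin{proof}
Since $h\xi_\epsilon\neq\xi_\epsilon$, the Bruhat decomposition gives $h=usu'$, where $s$ exchanges $\xi_+$ and $\xi_-$, and $u,u'$ are unipotent and fix $\xi_\epsilon$. On a factor $F$, the elements $u,u'$ preserve $F^\epsilon$ and $F^\epsilon\oplus F^0$, and act trivially on the quotient of these two spaces. The element $s$ preserves $F^0$ and exchanges $F^+$ and $F^-$. So the block $F^\epsilon\to F^{-\epsilon}$ of $h$ is invertible, and the map induced on $F^0$ is $s$. All blocks of $h$ on $U$ are triangular with respect to a composition series, and the lemma follows.
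\end{proof}

Fix $l\geq1$, elements $h_1,\dots,h_l\in\{g,g^{-1}\}$, and alternating signs $\epsilon_0,\dots,\epsilon_l$. For an integer $N>0$, consider the word $w_N$ and its \emph{neutral map} $C_N$:
\begin{align*}
w_N&:=\gamma^{\epsilon_lN}\,h_l\,\gamma^{\epsilon_{l-1}N}\cdots\, h_1\,\gamma^{\epsilon_0N},\\
C_N&:=\gamma_0^{\epsilon_lN}\,\Phi_{h_l}^{\epsilon_{l-1}}\,\gamma_0^{\epsilon_{l-1}N}\cdots\,\Phi_{h_1}^{\epsilon_0}\,\gamma_0^{\epsilon_0N}.
\end{align*}

\begin{lemma} \label{lem:shadow}
Suppose that, for $N$ in an infinite set, there are points $p_N\in\A^0$ such that both $(p_N)$ and $(C_Np_N)$ are bounded. Then the action is not proper.
\end{lemma}

\begin{proof}
We look for points $x_1,\dots,x_l\in\A$ such that, writing $y_j=h_jx_j$,
$$x_1^0=\gamma_0^{\epsilon_0N}p_N,\qquad x_1^{\epsilon_1}=0,\qquad y_l^{\epsilon_l}=0,$$
and $x_{j+1}=\gamma^{\epsilon_jN}y_j$ for $1\leq j<l$. In components, the last condition is
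\begin{equation} \label{eq:match}
x_{j+1}^0=\gamma_0^{\epsilon_jN}y_j^0,\qquad x_{j+1}^{-\epsilon_j}=\gamma^{\epsilon_jN}y_j^{-\epsilon_j},\qquad y_j^{\epsilon_j}=\gamma^{-\epsilon_jN}x_{j+1}^{\epsilon_j}.
\end{equation}
The linear maps on the right of the second and third equations have exponentially small norm. If we replace them by zero, then Lemma \ref{lem:turn} solves the system successively for $x_1,\dots,x_l$, and the solution satisfies $\gamma_0^{\epsilon_lN}y_l^0=C_Np_N$. The powers of $\gamma_0$ grow polynomially. So both this solution and the inverse of the linear part of the simplified system are polynomially bounded in $N$.

For large $N$, the true system therefore has a solution exponentially close to the simplified one. Set $q_N:=\gamma^{-\epsilon_0N}x_1$, so that $w_Nq_N=\gamma^{\epsilon_lN}y_l$. The $U^\pm$-components of these two points are zero or exponentially small. Hence $q_N-p_N\to0$ and $w_Nq_N-C_Np_N\to0$.

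It remains to see that the $w_N$ form an infinite set. In $2\times2$ matrices, each limit of $\gamma^{\epsilon N}/\Vert\gamma^{\epsilon N}\Vert$ has image $\xi_\epsilon$ and kernel $\xi_{-\epsilon}$. As $h_j\xi_{\epsilon_{j-1}}\neq\xi_{\epsilon_{j-1}}$ for all $j$, the corresponding limits of the normalized products are nonzero. So $\Vert w_N\Vert\to\infty$.
\end{proof}

We now check the hypothesis of Lemma \ref{lem:shadow} in each case of Lemma \ref{lem:cases}. Write $\Phi:=\Phi_g^-$ and $\Psi:=\Phi_g^+$.

The space $V^0$ is the Euclidean plane normal to the axis of $\gamma$. An element of $\SL$ exchanging $\xi_+$ and $\xi_-$ reverses the axis, so it acts on $V^0$ by a reflection. We identify $V^0$ with $\C$ so that $\gamma$, $\Phi$ and $\Psi$ act on it by
\begin{equation} \label{eq:planes}
z\mapsto\lambda z,\qquad z\mapsto\overline z,\qquad z\mapsto\eta\overline z\qquad(|\eta|=1).
\end{equation}

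\subsection{One nontrivial factor}
In case (a), we claim that $\gamma_0=RT=TR$, where $R$ generates a bounded group of affine maps and $T$ is a translation commuting with $\Phi$.

If $U/U_1=V$, the linear part of $\gamma_0$ is the identity on $U_1$ and a nontrivial rotation on an invariant complement. We can take for $T$ a translation by a vector of $U_1$, and these commute with $\Phi$.

If $U=Q$, then $U^0=\R\oplus\C$, with $\gamma$ acting by $(1,\lambda^2)$. The fixed line is spanned by the traceless part of $v_+v_-$, where $v_\pm\in V$ are null vectors representing $\xi_\pm$. An element exchanging $\xi_+$ and $\xi_-$ fixes this tensor, because it preserves $\langle v_+,v_-\rangle$. We can take for $T$ a translation along this line.

In both situations, the word $\gamma^Ng\gamma^{-N}$ has neutral map $R^N\Phi R^{-N}$, which is bounded. Lemma \ref{lem:shadow} gives a contradiction.

\subsection{Two nontrivial factors}
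In cases (b) and (c), the Jordan normal form gives coordinates $(z,z',y)\in\C\times\C\times\R$ on $\A^0$ in which $\gamma_0=RT$, with
$$R(z,z',y)=(\lambda z,\lambda z',y),\qquad T(z,z',y)=(z,\,z'+Az,\,y+\tau)$$
for some $A\in\C$ and $\tau\in\R$. Here $z$ corresponds to the first factor $V$, $z'$ to the second, and $y$ to the trivial factor. Both $z$ and $z'$ are normalized as in \eqref{eq:planes}.

We use the word
$$w_N=\gamma^Ng\,\gamma^{-N}g\,\gamma^Ng\,\gamma^{-N}.$$
Its neutral map is
$$C_N=R^N\,X_N\Psi_NX_N\,R^{-N},\quad\text{ where }\ X_N:=T^N\Phi T^{-N},\quad\Psi_N:=R^{-N}\Psi R^N.$$
The affine maps $\Psi_N$ are bounded. They act on both graded planes by $z\mapsto\eta_N\overline z$, where $\eta_N=\eta\lambda^{-2N}$. The first coordinate of $\Psi_N\Phi(z,z',y)$ is thus
$$z_*=\eta_Nz+a_N,$$
with $(a_N)$ bounded.

Chebyshev's theorem \cite[Thm.~440]{hw} states that for $\vartheta$ irrational and $\beta$ real, $N\vartheta-\beta$ is within $3/N$ of an integer for infinitely many $N>0$. Since $\lambda$ is not a root of unity, we may therefore restrict $N$ to an infinite set on which
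\begin{equation} \label{eq:cheb}
N(1+\eta_N)\ \text{ is bounded.}
\end{equation}

\subsubsection{Case (b)}
By Lemma \ref{lem:turn},
$$\Phi(z,z',y)=\big(\overline z+a,\ \ \overline{z'}+by+f_1(z),\ \ y+f_2(z)\big),$$
where $a,b\in\C$ and $f_1,f_2$ are real-affine maps. Conjugating by $T^N$ gives
$$X_N=\Phi+\big(0,\,N\psi(z),\,0\big),\qquad\psi(z):=(A-\overline A)\,\overline z+Aa-b\tau.$$
The linear part of $X_N\Psi_N$ takes a vector $(0,v,0)$ to $(0,\overline{\eta_N}v,0)$. Hence
$$X_N\Psi_NX_N=\Phi\Psi_N\Phi+\Big(0,\ N\big(\psi(z_*)+\overline{\eta_N}\,\psi(z)\big),\ 0\Big).$$
Evaluate this at $p'_N:=\big(a_N/(1-\eta_N),0,0\big)$, which is bounded for large $N$ because $\eta_N\to-1$. At this point $z_*=z$, so the correction term is $N(1+\overline{\eta_N})\psi(z)$. It is bounded by \eqref{eq:cheb}. Lemma \ref{lem:shadow}, applied with $p_N=R^Np'_N$, gives a contradiction.

\subsubsection{Case (c)}
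We first show that $A$ is real. Choose a linear splitting $U/\R=V\oplus V$. Each $h\in\Gamma$ then acts by
$$(v,v')\longmapsto\big(hv,\ hv'+\beta(h)hv\big)$$
for a cocycle $\beta:\Gamma\to\mathrm{End}(V)$. The skew-adjoint part of $\beta$ takes values in $\mathfrak g$, so it is a coboundary by Fact \ref{fact:vanish}. After changing the splitting, we may assume that $\beta(\gamma)$ is self-adjoint. Let $v\in V\otimes\C$ be a $\lambda$-eigenvector of $\gamma$. The number $A$ is the coefficient of $v$ when $\beta(\gamma)v$ is expanded in eigenvectors of $\gamma$. With the form extended bilinearly, this coefficient is $\langle \beta(\gamma)v,\overline v\rangle/\langle v,\overline v\rangle$, which is real.

By Lemma \ref{lem:turn},
$$\Phi(z,z',y)=\big(\overline z+a,\ \ \overline{z'}+f_1(z),\ \ y+b(z')+f_2(z)\big),$$
where now $b:\C\to\R$ is real-linear. Since $A$ is real,
$$X_N=\Phi+NA\,\big(0,\ a,\ -b(z)\big).$$
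The linear part of $\Psi_N$ takes $(0,v,y)$ to $(0,\eta_N\overline v,y+b_N(v))$, for a bounded sequence of linear forms $b_N$. That of $X_N$ takes $(0,v,y)$ to $(0,\overline v,y+b(v))$. Therefore
$$X_N\Psi_NX_N=\Phi\Psi_N\Phi+NA\,\Big(0,\ \ (1+\overline{\eta_N})\,a,\ \ k_N-b\big((1+\eta_N)z\big)\Big),$$
where $k_N=b_N(a)+b(\eta_N\overline a-a_N)$ does not depend on the point $(z,z',y)$.

By \eqref{eq:cheb}, it follows that $C_N=B_NY_N$, where $(B_N)$ is a bounded sequence of affine maps and $Y_N$ is a translation in the $y$-direction. The linear parts of the $B_N$ have determinant $\pm1$, so $(B_N^{-1})$ is bounded too. Translations in the $y$-direction commute with $\gamma_0$, $\Phi$ and $\Psi$, hence with $B_N$.

Finally, consider the word $w_N^{-1}g\,w_N$. Its eight powers of $\gamma$ have alternating signs, and its neutral map is
$$C_N^{-1}\,\Psi\,C_N=B_N^{-1}\,\Psi\,B_N,$$
which is bounded. Lemma \ref{lem:shadow} gives a contradiction in this last case, and Theorem \ref{thm:main} is proved.

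\end{document}
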